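\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Sp}{\textnormal{Sp}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\isom}{\simeq}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\prim}{prim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
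\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The number of maximal finite rational and symplectic matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the growth of the number of maximal finite subgroups of $\GL_n(\Q)$ and of $\Sp_n(\Q)$, up to conjugacy in $\GL_n(\Q)$. In both cases there are $n^{(1/8+o(1))\log n/\log\log n}$ classes of irreducible groups of dimension at most $n$. Almost all irreducible maximal finite rational matrix groups turn out to be symplectic.
\end{abstract}

\section{Introduction}

A finite rational matrix group fixes a lattice and a positive definite form. The maximal finite subgroups of $\GL_n(\Q)$ therefore describe the most symmetric Euclidean lattices, and those of $\Sp_n(\Q)$, for even $n$, describe the most symmetric ones with a symplectic structure. In each dimension they form finitely many classes under conjugation in $\GL_n(\Q)$.

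These classes are known for small $n$. Work of Plesken and Nebe \cite{Plesken,NP,Nebe24,Nebe25} covers $\GL_n(\Q)$ for $n\le 31$. Kirschmer \cite{Kirschmer} treats the symplectic groups of dimension $n=2,4,\dots,22$ and finds $2,6,4,28,5,32,5,91,10,36,6$ classes respectively. For larger $n$ there are infinite families \cite{NP,Kirschmer} and structure theorems \cite{NebeStr}. To my knowledge, the rate at which the lists grow has not been determined, nor has it been known whether the groups in the tables are typical.

The classifications reduce to primitive groups, list the candidates for the generalized Fitting subgroup, enlarge each candidate to its generalized Bravais group, and then construct the extensions of that group. Here this strategy is used to count the groups in all dimensions. The first steps leave only polynomially many possibilities. The growth comes from the extension problem, and it is governed by the second cohomology of Galois groups of cyclotomic fields.

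Let $\Gamma_n$ stand either for $\GL_n(\Q)$ or for $\Sp_n(\Q)$. In the second case all dimensions are even. Write $\tot(n)$ for the number of $\GL_n(\Q)$-conjugacy classes of maximal finite subgroups of $\Gamma_n$. Write $\irr(n)$ and $\prim(n)$ for the numbers of classes of rationally irreducible and of primitive maximal finite subgroups of $\Gamma_d$, summed over $d\le n$.

\paragraph*{Theorem}
{\itshape In both cases the following hold as $n\to\infty$.
\begin{enumerate}
\item The irreducible and the primitive classes satisfy
$$\log\irr(n)\ \sim\ \log\prim(n)\ \sim\ \frac18\cdot\frac{(\log n)^2}{\log\log n}\:.$$
\item The total number of classes in dimension $n$ satisfies
$$\log\tot(n)=n\cdot\exp\Bigl(-(2+o(1))\sqrt{\log n\,\log\log n}\Bigr)\:.$$
\item Among the classes counted by $\irr(n)$, the proportion whose center has order greater than $(\log n)^{1/10}$ tends to $1$. In particular, almost all irreducible maximal finite subgroups of $\GL_d(\Q)$ with $d\le n$ are symplectic, and almost none is absolutely irreducible.
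\end{enumerate}
The first two statements also hold for $\Gamma_n=\GL_n(\Bbbk)$, where $\Bbbk$ is any fixed number field.}

\medskip
The third statement reverses the picture given by the tables for $\GL_n(\Q)$, where most irreducible groups are absolutely irreducible. The summation over $d\le n$ in the first statement is necessary, because almost all individual dimensions carry only polynomially many irreducible classes (Remark \ref{typical}).

The lower bounds come from an explicit family of metabelian groups, indexed by alternating matrices over $\F_\ell$ with nonzero off-diagonal entries. They are twisted analogues, with many primes, of the groups $\pm C_p\!:\!C_o$ of \cite[Section 4.1]{Kirschmer}. The twist makes them maximal finite in the full general linear group, since it prevents an overgroup from decomposing them as a tensor product.

The function $(\log n)^2/\log\log n$ also occurs in the count of congruence subgroups by Goldfeld, Lubotzky and Pyber \cite{GLP}. Two ideas are taken from that paper: choosing primes by the Bombieri--Vinogradov theorem, and an extremal problem for greatest common divisors. The classification of finite simple groups enters through Lemma \ref{quasisimple}. No computer calculations are used.

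Section \ref{secdef} reduces the problem to quasiprimitive groups. Section \ref{secprim} bounds the number of these by a sum of orders of cohomology groups. Section \ref{secfam} constructs the infinite family and proves its maximality. Section \ref{seccount} evaluates the bounds and proves the theorem over $\Q$, and Section \ref{secfield} treats number fields.

\section{Definitions and first reductions}\label{secdef}

Let $V$ be a finite-dimensional $\Q$-space. The symbol $\Gamma(V)$ denotes $\GL(V)$ in the \emph{linear case}, and the isometry group of a nondegenerate alternating form $J$ on $V$ in the \emph{symplectic case}. As usual, $F(G)$, $E(G)$ and $F^*(G)$ are the Fitting subgroup, the layer and the generalized Fitting subgroup of $G$. The number of distinct prime divisors of $m$ is $\omega(m)$, and
$$\lambda(n):=(\log n)^2/\log\log n\:.$$

\begin{definition}
Let $G<\GL(V)$ be finite.
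\begin{enumerate}
\item $G$ is \emph{symplectic} if it fixes some nondegenerate alternating form.
\item $G$ is \emph{primitive} if it is irreducible and does not permute the summands of any decomposition of $V$ into two or more nonzero subspaces.
\item $G$ is \emph{quasiprimitive} if it is irreducible and $V$ is a homogeneous $\Q N$-module for every $N\unlhd G$.
\end{enumerate}
\end{definition}

Primitive groups are quasiprimitive by Clifford's theorem.

\begin{remark}\label{central}
An irreducible group $G$ with a central element $z$ of order greater than $2$ is symplectic. Indeed, $z-z^{-1}$ is invertible by Schur's lemma. If $\beta$ is a positive definite invariant form, then $\beta((z-z^{-1})u,v)$ is invariant, alternating and nondegenerate. Such a group is not absolutely irreducible, since $z$ is not a scalar.
\end{remark}

\begin{remark}
In \cite{Kirschmer} maximality is taken among all finite symplectic groups, which is stronger than maximality in the isometry group of one form. Below, the upper bounds are proved for the weaker notion and the lower bounds for the stronger one. So the main theorem holds under either convention. Its first part also applies to the symplectic primitive groups of \cite{Kirschmer}, which lie between the primitive and the irreducible ones.
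\end{remark}

The next two lemmas are standard; compare \cite[Sections 2 and 3]{Kirschmer}.

\begin{lemma}\label{product}
Let $G$ be maximal finite in $\Gamma(V)$. Then $V=V_1\oplus\dots\oplus V_s$ and $G=G_1\times\dots\times G_s$, where $G_i$ is irreducible and maximal finite in $\Gamma(V_i)$. In the symplectic case the sum is orthogonal.
\end{lemma}
\begin{proof}
If $V$ is the direct sum of two nonzero submodules, orthogonal in the symplectic case, then $G$ is the direct product of its two restrictions and both are maximal. By induction it suffices to show that $V$ is irreducible if it has no such decomposition.

Suppose otherwise. Then one is in the symplectic case and every irreducible submodule is totally isotropic. Choose irreducible submodules $W,W'$ with $J(W,W')\ne0$. They are paired perfectly, so $V=W\oplus W'$. Using a positive definite invariant form $\beta$ on $W$, identify $W'$ with $W$ in such a way that $J((u,v),(u',v'))=\beta(u,v')-\beta(v,u')$. The isometry $(u,v)\mapsto(v,-u)$ has order $4$ and centralizes $G$, so it lies in $G$. But it does not preserve $W$.
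\end{proof}

\begin{lemma}\label{wreath}
An irreducible maximal finite subgroup $G$ of $\Gamma(V)$ has the form $G_1\wr\Sym(k)$, where $V=V_1^k$ and $G_1$ is quasiprimitive and maximal finite in $\Gamma(V_1)$. In particular $Z(G)\isom Z(G_1)$.
\end{lemma}
\begin{proof}
Suppose that some normal subgroup has $j>1$ homogeneous components $W_1,\dots,W_j$. They are permuted transitively by $G$. In the symplectic case they are pairwise orthogonal, because rational modules of finite groups are self-dual. The stabilizer of $W_1$ induces an irreducible group $H$ on $W_1$, and $G\le H\wr\Sym(j)<\Gamma(V)$. Hence $G=H\wr\Sym(j)$ and $H$ is maximal finite. By induction $H=G_1\wr\Sym(i)$ with $G_1$ as required. Then $G\le G_1\wr\Sym(ij)$, and equality holds by maximality.
\end{proof}

A \emph{quasisimple pair} $(S,\chi)$ consists of a finite quasisimple group and a faithful irreducible complex character of it. The constant $c$ of the following lemma is fixed for the rest of the paper.

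\begin{lemma}\label{quasisimple}
There is an absolute constant $c\ge2$ with the following properties.
\begin{enumerate}
\item For each quasisimple pair, $\abs{\Out(S)}$ and $\abs{Z(S)}$ are at most $c\log\chi(1)$.
\item There are at most $x^c$ isomorphism types of quasisimple pairs with $\chi(1)\le x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\chi(1)\ge2$, finitely many groups may be ignored. Suppose that $S/Z(S)$ is alternating of large degree $a$. Then $\chi(1)\ge a-1$, and $\Out(S)$ and $Z(S)$ have order at most $2$. Moreover $S$ has at most $x^{5/2}$ irreducible characters of degree at most $x$ by \cite[Theorem 1.1]{GLT}.

Suppose that $S/Z(S)$ is of Lie type, of untwisted rank $a$ over $\F_q$. The Landazuri--Seitz bounds \cite{LS} give $q^a\le\chi(1)^{O(1)}$. So only $x^{O(1)}$ such groups occur with $\chi(1)\le x$, and each has $O(q^a)$ irreducible characters by \cite{FG}. The outer automorphism group and the Schur multiplier of $S/Z(S)$ have order $O(a\log q)$, see \cite{Atlas}.
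\end{proof}

\section{Quasiprimitivity}\label{secprim}

Throughout this section $G$ is a quasiprimitive maximal finite subgroup of $\Gamma(V)$, and $\dim V\le n$. Choose a maximal abelian normal subgroup $Z$ of $G$ and put
$$N:=F^*(C_G(Z))\:,\qquad m:=\abs{Z}\:.$$
Since $Z$ acts faithfully and homogeneously, it is cyclic and $\varphi(m)$ divides $\dim V$. From $\omega(m)!\le\varphi(m)\le n$ one gets
\begin{equation}\label{omega}
\omega(m)\le(1+o(1))\log n/\log\log n\:.
\end{equation}
The irreducible complex constituents of the $N$-module $V$ are the Galois conjugates of one faithful character $\chi$. Let $S_1,\dots,S_t$ be the components of $N$. The restriction of $\chi$ to $S_i$ is a multiple of a faithful irreducible character $\chi_i$.

The following description of $N$ is of a familiar kind. For complex linear groups see \cite{Collins}, and see \cite[Lemma 3.6]{Jezernik} for a count similar to the third part.

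\begin{lemma}\label{fitting}
\begin{enumerate}
\item $C_G(N)=Z(N)=Z$.
\item $O_p(N)$ is a central product of $O_p(Z)$ and a group $E_p$ which is trivial or extraspecial. If $p$ is odd, the exponent of $E_p$ divides $p$.
\item Up to conjugacy in $\GL(V)$ there are at most $n^{O(1)}$ possibilities for $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
An abelian characteristic subgroup of $N$ is normal in $G$ and centralizes $Z$, so it lies in $Z$. Hence $Z(N)=Z$. Since $C_G(N)\le C_G(Z)$, and a generalized Fitting subgroup contains its centralizer, the first part follows.

In particular the abelian characteristic subgroups of $O_p(N)$ are cyclic and central. By Hall's theorem \cite[III.13.10]{Huppert}, $O_p(N)$ is a central product of a group $E_p$ as stated and a group $R$. Here $R$ is cyclic, or else it is a dihedral, quasidihedral or generalized quaternion $2$-group of order at least $16$. In the latter cases the derived subgroup of $O_2(N)$ would be cyclic and not central. So $R$ is cyclic, which gives the second part.

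Thus $N$ is the image of $Z\times\prod_pE_p\times\prod_iS_i$ under a tensor product of faithful irreducible representations of the factors, of total degree $\chi(1)\le n$. This tensor product and $\dim V$ determine $N$ up to conjugacy. There are $n^{O(1)}$ choices for $Z$ and its character. The groups $E_p$ and their characters are determined by the product of their degrees, the type of $E_2$ and the central characters, which again leaves $n^{O(1)}$ choices.

By induction, at most $x^2$ finite sequences of integers $\ge2$ have product at most $x$, because $1+\sum_{e\ge2}(x/e)^2\le x^2$ for $x\ge2$. So there are at most $n^2$ possible sequences $(\chi_i(1))_i$. Each of them belongs to at most $n^c$ sequences of quasisimple pairs by Lemma \ref{quasisimple}.
\end{proof}

\subsection{The generalized Bravais group}

The $\Q$-span $A$ of $N$ in $\End(V)$ is a simple algebra with center $K\isom\Q(\chi)$. Let $X$ be the normalizer of $N$ in $A^\times$, and let $B$ be the set of elements of finite order in $X$. Note that $B$ depends only on $N$. In the present situation it is the generalized Bravais group of Nebe and Plesken \cite[Proposition II.10]{NP}; quotients such as $G/B$ are studied in \cite{NebeStr}. The properties needed here have a short direct proof.

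\begin{lemma}\label{bravais}
$B$ is a finite group, $NX'\le B\unlhd G$, and $Z(B)=Z$.
\end{lemma}
\begin{proof}
The quotient $X/K^\times$ embeds in $\Aut(N)$. So the center of $X$ has finite index, and $X'$ is finite by Schur's theorem. Hence $B$ is the preimage of the torsion subgroup of $X/X'$. It is finite because $K$ contains only finitely many roots of unity. Clearly $G$ normalizes $B$.

In the symplectic case one has to check that $B$ fixes $J$. Let $\beta$ be a positive definite $N$-invariant form. The adjoint involutions of $J$ and $\beta$ both invert the elements of $N$, so they restrict to the same involution $*$ of $A$. For $x\in X$ the element $x^*x$ centralizes $N$. Therefore $x\mapsto x^*x$ is a homomorphism $X\to K^\times$. If $x\in B$, then $x^*x$ has finite order and is positive definite with respect to $\beta$. So $x^*x=1$.

In both cases $GB$ is now a finite subgroup of $\Gamma(V)$, whence $B\le G$. Finally $Z\le B\cap K=Z(B)\le C_G(N)=Z$.
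\end{proof}

Let $\calA$ be the group of automorphisms of $N$ that map $\chi$ to one of its Galois conjugates. These extend uniquely to automorphisms of the $\Q$-algebra $A$, so they act on $B$. The automorphisms of $N$ induced by $B$ form a normal subgroup $\bar B$ of $\calA$. Put
$$\Omega:=\calA/\bar B\:.$$
This finite group comes with a homomorphism $\Omega\to\Out(B)$, and hence with an action on $Z$. Let $\Omega_1$ be the kernel of that action. All these objects depend only on $N$.

\begin{prop}\label{param}
Conjugation identifies $G/B$ with a subgroup $H$ of $\Omega$, and $Z(G)$ is the group $Z^H$ of fixed points. For given $N$ and $H$, the possible groups $G$ lie in at most $\abs{H}\cdot\abs{\HH^2(H,Z)}$ conjugacy classes of $\GL(V)$.
\end{prop}
\begin{proof}
The first two claims follow from $C_G(N)=Z\le B$. The group $G$ is an extension of $B$ by $H$ whose outer action is the given map $H\to\Out(B)$. By the Eilenberg--MacLane theorem \cite[IV.6.6]{Brown} there are at most $\abs{\HH^2(H,Z(B))}$ equivalence classes of such extensions.

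Fix one of them, and fix an irreducible complex constituent $\psi$ of the $B$-module $V$. The irreducible $\Q G$-module $V$ is determined by any one of its complex constituents, and one of these lies over $\psi$. As $\psi^G$ has degree $\abs{H}\psi(1)$, at most $\abs{H}$ irreducible characters lie over $\psi$.
\end{proof}

\subsection{The kernel of the action on $Z$}

The next result shows that $\Omega$ differs from a subgroup of $(\Z/m\Z)^\times$ only by a group of order $n^{o(1)}$. This is why the nonabelian factors of $N$ do not affect the constants in the main theorem.

\begin{prop}\label{kernel}
Number the components so that $(S_1,\chi_1),\dots,(S_s,\chi_s)$ represent the distinct isomorphism types among the pairs $(S_i,\chi_i)$. Then
$$\abs{\Omega_1}\le4^{\omega(m)+s}\prod_{j=1}^s\abs{\Out(S_j)}^2\:,
\quad\text{and}\quad
\log\abs{\Omega_1}=O\Bigl(\frac{\log n\,\log\log\log n}{\log\log n}\Bigr)\:.$$
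\end{prop}
\begin{proof}
Let $\calA_1$ be the centralizer of $Z$ in $\calA$, and let $\calA_0\le\calA_1$ be the stabilizer of $\chi$. The elements of $\calA_0$ act trivially on $K$. By the Skolem--Noether theorem they are induced by $X$. So Lemma \ref{bravais} gives $\calA_0'\Inn(N)\le\bar B$, and
$$\abs{\Omega_1}\le[\calA_1:\calA_0]\cdot[\calA_0:\calA_0'\Inn(N)]\:.$$

Consider the second factor. The group $N$ is the quotient of $\prod_pO_p(N)\times\prod_{i=1}^tS_i$ by the kernel of the pullback of $\chi$. This pullback is an outer tensor product, and its factor on $O_p(N)$ is determined by its restriction to $O_p(Z)$. Hence an element of $\calA_0$ is the same thing as an automorphism of this direct product which centralizes each $O_p(Z)$ and permutes the pairs $(S_i,\chi_i)$. It follows that
$$\calA_0/\Inn(N)\isom\prod_{p\mid m}\Delta_p\times\prod_{j=1}^s\bigl(\Theta_j\wr\Sym(k_j)\bigr)\:.$$
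Here $k_j$ is the multiplicity of the $j$-th type, $\Theta_j$ is the stabilizer of $\chi_j$ in $\Out(S_j)$, and $\Delta_p$ is the centralizer of $O_p(Z)$ in $\Out(O_p(N))$.

By \cite{Winter,Griess}, the group $\Delta_p$ is trivial, a symplectic group $\Sp_{2a}(p)$ or an orthogonal group $O^\pm_{2a}(2)$. (To reduce to a center of order $p$ or $4$, restrict to the subgroup of elements of order dividing $p$, or dividing $4$ if $p=2$.) In each case $\abs{\Delta_p/\Delta_p'}\le4$. The abelianization of $\Theta_j\wr\Sym(k_j)$ has order at most $2\abs{\Theta_j}$. So the second factor is at most $4^{\omega(m)}2^s\prod_j\abs{\Out(S_j)}$.

The first factor is the length of the $\calA_1$-orbit of $\chi$. A member of this orbit is a Galois conjugate $\chi^\gamma$ which agrees with $\chi$ on every $O_p(N)$. It is therefore determined by the characters $\chi_i^\gamma$, and hence already by $\chi_1^\gamma,\dots,\chi_s^\gamma$. Moreover, the operation $(S,\psi)\mapsto(S,\psi^\gamma)$ permutes the $s$ types. The permutations that arise lie in an abelian permutation group of degree $s$, since cyclotomic Galois groups are abelian. The order of such a group is at most the product of its orbit lengths, so at most $2^s$. Once the permutation is fixed, $\chi_j^\gamma$ is known up to $\Aut(S_j)$. Thus the first factor is at most $2^s\prod_j\abs{\Out(S_j)}$. This proves the first inequality.

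Order the types by increasing degree. Lemma \ref{quasisimple} gives $j\le\chi_j(1)^c$, so $s!\le n^c$ and $s=O(\log n/\log\log n)$. If $s>0$, the same lemma and the inequality of arithmetic and geometric means give
$$\prod_{j=1}^s\abs{\Out(S_j)}\le\prod_{j=1}^sc\log\chi_j(1)\le\Bigl(\frac{c\log n}{s}\Bigr)^s\:.$$
The right hand side increases with $s$ in the relevant range. Together with \eqref{omega} this yields the second estimate.
\end{proof}

\section{An infinite family}\label{secfam}

\subsection{The groups $G_a$}

The notation of this section is independent of the previous one. Let $\ell=p_0$ be an odd prime which is not a Fermat prime. Let $p_1,\dots,p_r$ be distinct primes congruent to $1$ modulo $\ell$, where $r\ge2$. Then no $p_i$ is a Fermat prime. Put
$$m=p_0p_1\cdots p_r\:,\qquad d=\varphi(m)\:,\qquad K=\Q(\zeta_m)\:.$$
The roots of unity in $K$ form the group $\pm C$, where $C=\gen{g_0}\times\dots\times\gen{g_r}$ and $g_i$ has order $p_i$. Write $\zeta=g_0$ and $K_0=\Q(\zeta)$. Then
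$$H:=\Gal(K/K_0)=\gen{\sigma_1}\times\dots\times\gen{\sigma_r}\:,$$
where $\sigma_i$ has order $p_i-1$ and fixes $g_j$ for $j\ne i$.

Let $a=(a_{ij})_{1\le i<j\le r}$ be a family of \emph{nonzero} elements of $\F_\ell$, and let $b\in\F_\ell^r$. For $\sigma=\prod\sigma_i^{u_i}$ and $\tau=\prod\sigma_i^{v_i}$ with $0\le u_i,v_i<p_i-1$ put
$$\alpha(\sigma,\tau)=\zeta^{f}\:,\qquad
f=\sum_{i<j}a_{ij}u_iv_j+\sum_ib_i\Bigl\lfloor\frac{u_i+v_i}{p_i-1}\Bigr\rfloor\:.$$
The first sum is bilinear on $H$, because $\ell$ divides each $p_i-1$. The second is a sum of the standard cocycles of the cyclic factors. So $\alpha$ is a $2$-cocycle. It defines a crossed product
$$\mathfrak A=\bigoplus_{\sigma\in H}Kw_\sigma\:,\qquad w_\sigma x=\sigma(x)w_\sigma\:,\qquad w_\sigma w_\tau=\alpha(\sigma,\tau)w_{\sigma\tau}\:,$$
which is a central simple $K_0$-algebra. For the facts on such algebras used below, see \cite[Sections 29--32]{Reiner}.

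\begin{lemma}\label{split}
For every $a$ there is a unique $b$ such that $\mathfrak A$ is a full matrix algebra over $K_0$.
\end{lemma}
\begin{proof}
By the Albert--Brauer--Hasse--Noether theorem, the condition is that all local invariants of $\alpha$ vanish. They lie in $\frac1\ell\Z/\Z$ since $\alpha^\ell=1$. The field $K_0$ has no real place. At a prime not dividing $p_1\cdots p_r$ the invariant vanishes, because $K/K_0$ is unramified there and the values of $\alpha$ are units.

For $1\le i\le r$ fix a prime $\mathfrak p_i$ of $K_0$ over $p_i$. Increasing $b_i$ by $1$ adds the Brauer class of the cyclic algebra $(K_0(g_i)/K_0,\sigma_i,\zeta)$, which splits at $\mathfrak p_j$ for $j\ne i$. At $\mathfrak p_i$ the local extension is $\Q_{p_i}(g_i)/\Q_{p_i}$. A unit is a norm from this extension only if it is $1$ modulo $p_i$, and $\zeta$ has order $\ell$ modulo $\mathfrak p_i$. So the invariant of the cyclic algebra at $\mathfrak p_i$ has order $\ell$. Hence exactly one $b$ makes the invariants of $\alpha$ at $\mathfrak p_1,\dots,\mathfrak p_r$ vanish.

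Every prime of $K_0$ over $p_i$ has the form $\gamma(\mathfrak p_i)$, where $\gamma\in\Gal(K/\Q)$, say $\gamma(\zeta)=\zeta^e$. As $\gamma$ commutes with $H$, it transports $\alpha$ to $\alpha^e$. So $\alpha^e$ splits at $\gamma(\mathfrak p_i)$. Since $e$ is prime to $\ell$, so does $\alpha$.
\end{proof}

Choose $b$ in this way, and let $V$ be the simple $\mathfrak A$-module. It has dimension $1$ over $K$ and dimension $d$ over $\Q$. Define
$$G_a:=\{\xi w_\sigma\mid\xi\in\pm C,\ \sigma\in H\}<\GL(V)\:.$$
This is an extension of $\pm C$ by $H$. It spans $\mathfrak A$, so its commuting algebra is $K_0$. It is symplectic by Remark \ref{central}.

Let $y_i$ be the $\ell$-part of the element $w_{\sigma_i}$. It is a power of $w_{\sigma_i}$ with exponent congruent to $1$ modulo $\ell$. Hence
\begin{equation}\label{comm}
y_iy_j=\zeta^{a_{ij}}y_jy_i\quad(i<j)\:,\qquad y_ig_j=g_jy_i\quad(j\ne i)\:.
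\end{equation}
So $P:=\gen{\zeta,y_1,\dots,y_r}$ is a Sylow $\ell$-subgroup of $G_a$. It has class $2$, and $P'=\gen\zeta$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $M<\GL(V)$ is finite and contains $\pm C$, then $M$ is primitive and $C_M(C)=\pm C$.
\item Let $\theta\colon G_a\to G_{a'}$ be an isomorphism with $\theta(\pm C)=\pm C$ and $\theta(\zeta)=\zeta^e$. Then $a'=ea$.
\end{enumerate}
\end{lemma}
\begin{proof}
The centralizer of $C$ in $\GL(V)$ is $K^\times$, so $C_M(C)=\pm C$. Suppose that $M$ permutes the $k$ nonzero summands of a decomposition of $V$. The irreducible group $C$ permutes them transitively, so its subgroup of index $k$ preserves each summand. Hence $\varphi(m)/k\ge\varphi(m/k)$. As $m$ is squarefree, this means $\varphi(k)\ge k$, and so $k=1$.

Let $y_i'$ be the elements of $G_{a'}$ corresponding to the $y_i$. Since $\Aut(C)$ is abelian, $\theta(y_i)$ and $y_i'$ induce the same automorphism of $C$. So they differ by an element of $\pm C$. The group $\pm C$ becomes central modulo $\pm\gen{g_1,\dots,g_r}$. Applying $\theta$ to \eqref{comm} and passing to this quotient gives $\zeta^{ea_{ij}}=\zeta^{a'_{ij}}$.
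\end{proof}

\subsection{Maximality}

\begin{theorem}\label{family}
Suppose that $\ell>c\log d$. Then every $G_a$ is a primitive, symplectic, maximal finite subgroup of $\GL_d(\Q)$. These groups fall into at least $(\ell-1)^{\binom r2-1}$ isomorphism types.
\end{theorem}

The proof uses two classical results.
\begin{itemize}
\item (Hall--Higman, Shult; see \cite{Shult} or \cite[(36.2)]{Aschbacher}.) In a finite linear group in characteristic $0$, let $g$ be an element of odd prime order $p$ without nonzero fixed vectors. If $p$ is not a Fermat prime, then $g$ centralizes every $q$-subgroup that it normalizes, for all primes $q\ne p$.
\item (Wielandt; see \cite[III.10.2 and IV.8.1]{Huppert}.) If a Sylow $\ell$-subgroup $P$ of a finite group $M$ has class less than $\ell$, then the largest $\ell$-quotients of $M$ and $N_M(P)$ are isomorphic.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{family}]
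Put $G=G_a$ and let $M<\GL(V)$ be any finite overgroup of $G$.

\emph{Step 1. If $E(M)=1$, then $F(M)=\pm C$ and $M=G$.}

Let $q$ be a prime and $Q=O_q(M)$. No $g_i$ has a nonzero fixed vector, so $g_i$ centralizes $Q$ whenever $p_i\ne q$. If $q=p_i$, the $q$-group $Q\gen{g_i}$ is therefore linear over the field generated by the $g_j$ with $j\ne i$. The dimension of $V$ over this field is $q-1$, and a $q$-group with a faithful representation of degree less than $q$ in characteristic $0$ is abelian. So in all cases $Q$ centralizes $C$. This shows $F(M)\le\pm C$. Since $F(M)=F^*(M)$ contains its centralizer, $F(M)=\pm C$.

Now $M/{\pm C}$ embeds in the abelian group $\Aut(C)$, so $G\unlhd M$. By Lemma \ref{basic} with $a'=a$, every element of $M$ centralizes $\zeta$. It therefore acts on $C$ like an element of $H$. Thus $M=G\cdot C_M(C)=G$.

\emph{Step 2. If $S$ is a component of $M$, then $CP\le S$ and $\ell$ does not divide $\abs{Z(S)}$.}

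As $M$ is primitive, $E(M)$ has a faithful irreducible character of degree at most $d$. So $M$ has at most $\log_2d<\ell$ components. Also $\abs{\Out(S)}$ and $\abs{Z(S)}$ are less than $\ell$ by Lemma \ref{quasisimple}.

All prime divisors of the order of $Y:=CP$ are at least $\ell$. Hence $Y$ normalizes $S$ and induces inner automorphisms on it. That is, $Y\le SD$ with $D:=C_M(S)$. The kernel of $S\times D\to SD$ has order $\abs{Z(S)}$, which is prime to $\abs{Y}$. By the Schur--Zassenhaus theorem there are homomorphisms
$$\pi_S\colon Y\to S\:,\qquad\pi_D\colon Y\to D\qquad\text{with}\qquad y=\pi_S(y)\pi_D(y)\:.$$
If $y,y'\in Y$ commute, then $\pi_S(y)$ and $\pi_D(y)$ commute with $y'$.

In particular $\pi_S(g_i)$ lies in $C_M(C)=\pm C$. Its order divides $p_i$, so it lies in $\gen{g_i}$. Hence each $g_i$ belongs to $S$ or to $D$.

Let $i\ge1$ and suppose $g_i\in S$. Then $\pi_D(y_i)$ commutes with $g_i$. By \eqref{comm} it also commutes with all other $g_j$. So it is an $\ell$-element of $\pm C$, and $y_i\in S\gen\zeta$. In the same way $g_i\in D$ implies $y_i\in D\gen\zeta$. Since $\zeta$ is central in $P$, the conditions $g_i\in S$ and $g_j\in D$ with $i,j\ge1$ would force $y_i$ and $y_j$ to commute. This is excluded by \eqref{comm}, as the entries of $a$ are nonzero.

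So one of the groups $S$ and $D$ contains all of $g_1,\dots,g_r$. That group contains $[y_1,y_2]$, hence $\zeta$, and hence all of $Y$. It is not $D$, because $S\not\le\pm C=C_M(C)$. Thus $Y\le S$.

\emph{Step 3. $M$ has no component.}

Apply Step 2 to the overgroup $M_1:=N_M(\gen\zeta)$ of $G$. A component of $M_1$ would contain $\gen\zeta$ as a normal, and therefore central, subgroup. But its center has order prime to $\ell$. So $E(M_1)=1$, and $M_1=G$ by Step 1.

Since $P'=\gen\zeta$, it follows that $N_M(P)\le G$. So $P$ is a Sylow subgroup of its normalizer in $M$, and hence of $M$. The image of $P$ in the abelian group $G/{\pm C}$ is nontrivial, so $N_M(P)$ has a quotient of order $\ell$. By Wielandt's theorem $M$ has a normal subgroup of index $\ell$. This subgroup contains every component of $M$, and it does not contain $P$. By Step 2 there is no component.

Steps 1 and 3 give $M=G$, so $G$ is maximal finite. Step 1 also shows that $\pm C=F(G_a)$. By Lemma \ref{basic}, $G_a\isom G_{a'}$ therefore implies that $a'$ is a multiple of $a$. As there are $(\ell-1)^{\binom r2}$ families $a$, the last claim follows.
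\end{proof}

The primes are now chosen as in \cite[Section 2]{GLP}.

\begin{corollary}\label{many}
For every large $n$ there is an even $d\le n$ such that Theorem \ref{family} yields at least $\exp((\frac18-o(1))\lambda(n))$ pairwise nonisomorphic groups of dimension $d$.
\end{corollary}
\begin{proof}
Fix $\eps>0$ and put $y=\log n\,\log\log n$ and $x=y^{2+\eps}$. Let $\pi(x;q,1)$ be the number of primes $p\le x$ with $p\equiv1\bmod q$. The Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} gives
$$\sum_{q\le2y}\Bigl\lvert\pi(x;q,1)-\frac{\li(x)}{\varphi(q)}\Bigr\rvert=O_\eps\Bigl(\frac{x}{(\log x)^3}\Bigr)\:.$$
For large $n$ the interval $[y,2y]$ contains at least $y/(2\log y)$ primes $\ell$ that are not Fermat primes. If all of them had $\pi(x;\ell,1)<\li(x)/(2\varphi(\ell))$, the sum would be at least $\li(x)/(8\log y)$, which is too large. So one of them satisfies $\pi(x;\ell,1)\ge\li(x)/(4y)>\log n$.

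Take $r=\lfloor\log n/\log x\rfloor-1$ and choose $p_1,\dots,p_r\le x$. Then $d\le x^{r+1}\le n$ and $\ell\ge y>c\log d$. Moreover
$$\Bigl(\binom r2-1\Bigr)\log(\ell-1)=\frac{1+o(1)}{2(2+\eps)^2}\,\lambda(n)\:.$$
Since $\eps$ is arbitrary, the claim follows.
\end{proof}

\subsection{Direct products}

Plesken \cite{Plesken} gives general criteria for the maximality of reducible groups. The case needed here can be proved directly.

\begin{lemma}\label{direct}
Let $G_i<\GL(V_i)$ for $1\le i\le s$ be pairwise nonisomorphic groups from Theorem \ref{family}, all of dimension $d$. Let $0\le\dim V_0<d$, and let $G_0$ be maximal among the finite (respectively finite symplectic) subgroups of $\GL(V_0)$. Then $G=G_0\times\dots\times G_s$ is maximal among the finite (respectively finite symplectic) subgroups of $\GL(V_0\oplus\dots\oplus V_s)$.
\end{lemma}
\begin{proof}
Let $M$ be a finite overgroup of $G$. Choose an $M$-invariant full lattice $L$ and an $M$-invariant positive definite form. As $-1\in G_i$ for $i\ge1$, the spaces $V_0,\dots,V_s$ are pairwise orthogonal for every $G$-invariant bilinear form.

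Let $e_i$ be the projection onto $V_i$. For $i\ge1$ and two different primes $p$, the group $G_i$ contains an element $g$ of order $p$ without nonzero fixed vectors in $V_i$. Then $1+g+\dots+g^{p-1}=p(1-e_i)$. So all $e_i$ lie in the $\Z$-span of $G$, and $L$ is the orthogonal sum of the lattices $L\cap V_i$.

By the theorem of Eichler and Kneser \cite{Kneser}, a positive definite lattice has a unique decomposition into orthogonally indecomposable summands. So its isometries permute these summands. For $i\ge1$ the lattice $L\cap V_i$ is thus indecomposable, because $G_i$ is primitive. The remaining summands of $L$ have rank less than $d$. Hence $M$ preserves $V_0$ and permutes $V_1,\dots,V_s$.

For $i\ge1$ the stabilizer of $V_i$ in $M$ induces exactly $G_i$ on $V_i$, by maximality of $G_i$. These groups are pairwise nonisomorphic, so $M$ preserves every $V_i$. The restriction of $M$ to $V_0$ contains $G_0$, and it is symplectic if $M$ is. In either case $M=G$.
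\end{proof}

\section{Counting the classes}\label{seccount}

\subsection{Some estimates for abelian groups}

If $U$ is a direct product of cyclic groups of orders $u_1,\dots,u_r$, then its exterior square has order $\abs{\Lambda^2U}=\prod_{i<j}\gcd(u_i,u_j)$.

\begin{lemma}\label{subgroups}
Let $U$ be a finite abelian group. Then
$$\sum_{H\le U}\abs{\Lambda^2H}\le\abs{U}^3\,\abs{\Lambda^2U}\:,$$
and $U$ has at most $\abs{U}^4\abs{\Lambda^2U}^{1/2}$ subgroups.
\end{lemma}
\begin{proof}
One may assume that $U$ is a $p$-group. Let $\mu_i$ and $\nu_i$ be the ranks of $p^{i-1}U$ and $p^{i-1}H$. Then $\abs{U}=\prod p^{\mu_i}$ and $\abs{\Lambda^2U}=\prod p^{\binom{\mu_i}2}$, and likewise for $H$. All products run over the $i$ with $\mu_i\ge1$. By Birkhoff's formula (see \cite{Butler}), the number of subgroups with given $\nu_1,\nu_2,\dots$ is
$$\prod_ip^{\nu_{i+1}(\mu_i-\nu_i)}\binom{\mu_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}_{\!p}\ \le\ \prod_i4\,p^{\nu_i(\mu_i-\nu_i)}\:.$$
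There are at most $\prod(\mu_i+1)$ sequences $(\nu_i)$, and $4(\mu_i+1)\le p^{3\mu_i}$. The first claim now follows from $\binom\nu2+\nu(\mu-\nu)\le\binom\mu2$. The second follows from $\nu(\mu-\nu)\le\frac12\binom\mu2+\frac\mu4$.
\end{proof}

\begin{lemma}\label{cohomology}
Let $Z$ be a finite cyclic group and let $H\le\Aut(Z)$ be generated by $r$ elements. Then
$$\abs{\HH^2(H,Z)}\le\abs{H}\cdot\abs{\Lambda^2H}\qquad\text{and}\qquad\abs{\HH^2(H,Z)}\le\abs{Z^H}^{r(r+1)/2}\:.$$
\end{lemma}
\begin{proof}
Write $H=H_1\times\dots\times H_r$ with cyclic factors. By repeated use of the Lyndon--Hochschild--Serre spectral sequence, $\HH^2(H,Z)$ has a filtration whose $r(r+1)/2$ quotients are sections of the groups
$$\HH^{k_1}\bigl(H_1,\HH^{k_2}(H_2,\dots,\HH^{k_r}(H_r,Z)\dots)\bigr)\:,\qquad k_1+\dots+k_r=2\:.$$
A cohomology group of a cyclic group is a section of the coefficient module. So each of these groups is cyclic, and it is annihilated by $\abs{H_i}$ whenever $k_i>0$. This gives the first bound.

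If $h\in H$ acts on $Z$ as multiplication by the integer $e_h$, then it acts on $\HH^2(H,Z)$ in the same way, because $h$ is central in $H$. But $H$ acts trivially on its own cohomology. So $\HH^2(H,Z)$ is annihilated by the greatest common divisor of $\abs{Z}$ and all $e_h-1$, which is $\abs{Z^H}$. The filtration now gives the second bound.
\end{proof}

The next estimate is a variant of the upper bound in \cite[Theorem 9]{GLP}. A short proof is included.

\begin{lemma}\label{gcd}
Let $U=(\Z/m\Z)^\times$ with $\abs{U}\le n$. Then $\log\abs{\Lambda^2U}\le(\frac18+o(1))\lambda(n)$, uniformly in $m$.
\end{lemma}
\begin{proof}
Decompose $U$ into cyclic groups of orders $u_1,\dots,u_r$, with one factor for each odd prime divisor of $m$ and at most two factors for the prime $2$. Then $r\le\omega(m)+1$, so $r^2=o(\lambda(n))$ by \eqref{omega}. If $\varphi(p^e)=\varphi(q^f)$ for primes $p<q$, then $f=1$. So no value occurs more than four times among the $u_i$.

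Let $\tau$ be the divisor function. For fixed $i$, the $r$ positive integers $u_j/\gcd(u_i,u_j)$ take each value at most $4\tau(u_i)$ times. So the $k$-th smallest of them is at least $k/(4\tau(u_i))$, and
$$\prod_{j=1}^r\gcd(u_i,u_j)\le\frac{n\,(4\tau(u_i))^r}{r!}\:.$$
Fix $\eps>0$, multiply over all $i$, and use $\tau(u)=O_\eps(u^\eps)$. This gives
$$2\log\abs{\Lambda^2U}\le(1+\eps)\,r\log n-r^2\log r+O_\eps(r^2)\:.$$
If $r\le\log n/(\log\log n)^2$, the right hand side is at most $o(\lambda(n))$. Otherwise $\log r\sim\log\log n$. With $r=x\log n/\log\log n$, where $x$ is bounded, the right hand side is then $((1+\eps)x-x^2+o(1))\lambda(n)$. Finally $(1+\eps)x-x^2\le(1+\eps)^2/4$.
\end{proof}

\subsection{Irreducible groups}

\begin{proof}[Proof of parts 1 and 3 of the main theorem]
The groups of Theorem \ref{family} are counted by $\prim(n)$ in both cases. So Corollary \ref{many} gives the lower bound in part 1.

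By Lemma \ref{wreath}, at the cost of a factor $n$ it suffices to prove the upper bounds for quasiprimitive groups. By Lemma \ref{fitting}, at the cost of a factor $n^{O(1)}$ one may also fix $V$ and $N$. Use the notation of Section \ref{secprim} and put
$$U=\Aut(Z)\:,\qquad r=\omega(m)+1\:,\qquad\rho=\abs{\Omega_1}\:.$$
Then $\abs{U}\le n$, and every subgroup of $U$ is generated by $r$ elements.

For $H\le\Omega$ let $H_1=H\cap\Omega_1$ and let $\bar H\isom H/H_1$ be the image of $H$ in $U$. The group $H$ is generated by at most $\log_2\rho$ elements of $\Omega_1$ together with preimages of $r$ fixed generators of $\bar H$. So each $\bar H$ comes from at most $\rho^{\,r+\log_2\rho}$ subgroups $H$, and these have order at most $\rho n$.

The Lyndon--Hochschild--Serre spectral sequence gives
$$\abs{\HH^2(H,Z)}\le\abs{\HH^2(\bar H,Z)}\cdot\abs{\HH^1(\bar H,\Hom(H_1,Z))}\cdot\abs{\HH^2(H_1,Z)}\:.$$
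As $Z$ is cyclic, $\abs{\Hom(H_1,Z)}\le\rho$. A $1$-cocycle is determined by its values on generators, so the middle factor is at most $\rho^r$. By the universal coefficient theorem, the last factor is at most $\abs{H_1/H_1'}$ times the order of the Schur multiplier of $H_1$. The $p$-part of the multiplier embeds in the multiplier of a Sylow $p$-subgroup. For a group of order $p^e$ the multiplier has order at most $p^{e(e-1)/2}$ by \cite{Green}. So the last factor is at most $\rho^{1+\log_2\rho}$.

By Proposition \ref{param}, the number of classes with given $N$ and $\bar H$ is therefore at most
\begin{equation}\label{count}
n\,\rho^{\,2(1+r+\log_2\rho)}\cdot\abs{\HH^2(\bar H,Z)}\:.
\end{equation}
By \eqref{omega} and Proposition \ref{kernel}, the logarithm of the factor in front of $\abs{\HH^2(\bar H,Z)}$ is
$$O\Bigl(\frac{(\log n)^2(\log\log\log n)^2}{(\log\log n)^2}\Bigr)=o(\lambda(n))\:.$$
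Lemmas \ref{subgroups}, \ref{cohomology} and \ref{gcd} give
\begin{equation}\label{sum}
\sum_{\bar H\le U}\abs{\HH^2(\bar H,Z)}\le n^4\abs{\Lambda^2U}\le\exp\bigl((\tfrac18+o(1))\lambda(n)\bigr)\:.
\end{equation}
This proves part 1.

Now count only the groups whose center $Z^{\bar H}$ has order at most $(\log n)^{1/10}$. For these, the second bound of Lemma \ref{cohomology} and \eqref{omega} give
$$\abs{\HH^2(\bar H,Z)}\le\exp\bigl((\tfrac1{20}+o(1))\lambda(n)\bigr)\:.$$
By Lemmas \ref{subgroups} and \ref{gcd} there are at most $\exp((\frac1{16}+o(1))\lambda(n))$ subgroups $\bar H$. Since $\frac1{16}+\frac1{20}<\frac18$, these classes form a vanishing proportion of $\irr(n)$. Together with Remark \ref{central} this proves part 3.
\end{proof}

\begin{remark}\label{typical}
For all $n$ outside a set of density zero there are only $n^{O(1)}$ irreducible classes of dimension exactly $n$. Indeed, almost every $n$ has at most $2\log\log n$ prime factors counted with multiplicity, and has no squarefull divisor larger than $\log n$. For a quasiprimitive group whose dimension divides such an $n$, both $\varphi(m)$ and $\chi(1)$ divide $n$. Hence $r$ and $s$ are $O(\log\log n)$, and Proposition \ref{kernel} gives $\log\rho=O((\log\log n)^2)$. The exponent of $\Lambda^2U$ is at most $\log n$, since its square divides $n$. So $\abs{\Lambda^2U}\le(\log n)^{r^2}$. The claim now follows from \eqref{count} and the first inequality in \eqref{sum}.
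\end{remark}

\subsection{All maximal finite groups}

\begin{proof}[Proof of part 2 of the main theorem]
For fixed $\kappa>0$ put
$$y=\exp\bigl(\kappa\sqrt{\log n\,\log\log n}\bigr)\:,\qquad\text{so that}\qquad\tfrac18\lambda(y)=\bigl(\tfrac14\kappa^2+o(1)\bigr)\log n\:.$$

Let $\kappa<2$. By part 1 there is a $\delta>0$ with $\irr(y)\le n^{1-\delta}$ for large $n$. By Lemma \ref{product}, the class of a maximal finite subgroup of $\Gamma_n$ is determined by the classes of its irreducible factors. For the multiplicities of the factors of dimension at most $y$ there are at most $(n+1)^{\irr(y)}$ choices. There are at most $n/y$ further factors. Thus, for large $n$,
$$\log\tot(n)\le n^{1-\delta}\log(n+1)+\frac ny\log(\irr(n)+1)\le\frac ny(\log n)^2\:.$$

Let $\kappa>2$. For large $n$, Corollary \ref{many} applied to $\lfloor y\rfloor$ provides $n$ pairwise nonisomorphic groups of one even dimension $d\le y$. Put $s=\lfloor n/d\rfloor\le n/2$. Fix a group $G_0$ of dimension $n-sd$ as in Lemma \ref{direct}; in the symplectic case this dimension is even. By that lemma, any $s$ of the $n$ groups give a maximal finite subgroup of $\Gamma_n$. The chosen groups are the images of its irreducible constituents of dimension $d$, so different choices give different classes. Hence
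$$\tot(n)\ge\binom ns\ge2^s\ge2^{\,n/y-1}\:.$$
Letting $\kappa$ tend to $2$ from both sides completes the proof.
\end{proof}

\section{Number fields}\label{secfield}

Let $\Bbbk$ be a fixed number field, with group of roots of unity $\mu(\Bbbk)$. In this section dimension, irreducibility, primitivity and conjugacy are taken over $\Bbbk$.

\begin{theorem}
Parts 1 and 2 of the main theorem hold for $\Gamma_n=\GL_n(\Bbbk)$.
\end{theorem}
\begin{proof}
The proof for the linear case over $\Q$ needs three changes.

First, in Section \ref{secprim} let $A$ be the $\Bbbk$-span of $N$, with center $\Bbbk(\chi)$, and take Galois conjugates over $\Bbbk$. Now $\varphi(m)$ divides $[\Bbbk:\Q]\dim V$. So all upper bounds hold with $n$ replaced by $[\Bbbk:\Q]\,n$, and this does not change $\lambda(n)$ asymptotically.

Second, the primes $p_0,\dots,p_r$ in Corollary \ref{many} exceed $\log n$. For large $n$ they are thus unramified in $\Bbbk$. Then the inertia groups of $\Bbbk K/\Bbbk$ over $p_i$ have order $p_i-1$, and together they generate $\Gal(\Bbbk K/\Bbbk)\isom\Gal(K/\Q)$. Consequently $\Bbbk K$ contains no root of unity of order $p_i^2$, and its roots of unity of order prime to $m$ lie in $\Bbbk$. So the roots of unity in $\Bbbk K$ form the group $\mu(\Bbbk)\times C$. The proofs of Lemma \ref{basic} and of the maximality and isomorphism statements in Theorem \ref{family} now apply to $\mu(\Bbbk)G_a<\GL(\Bbbk\otimes V)$, with $\mu(\Bbbk)$ in place of $\{\pm1\}$.

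Third, in Lemma \ref{direct} choose the lattice $L$ and the form on the underlying $\Q$-space. Call a $\Bbbk$-subspace \emph{special} if it is spanned over $\Q$ by some of the indecomposable summands of $L$. The special subspaces are permuted by $M$, are closed under intersection, and include $V_0,\dots,V_s$. So the minimal nonzero ones are linearly independent, and each lies in some $V_i$. For $i\ge1$ the primitivity of $G_i$ shows that $V_i$ itself is minimal. By dimension, $M$ permutes $V_1,\dots,V_s$, and so it preserves their orthogonal complement $V_0$. The rest of that proof and the counting in Section \ref{seccount} are unchanged.
\end{proof}

\end{document}
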